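\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\whp}{\textbf{whp}}

\title{A short proof of the high-dimensional rigidity of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $d$-rigid if, once its vertices are placed generically in $\RR^d$, it cannot be continuously deformed without changing the length of an edge. Krivelevich, Lew and Michaeli proved that for every $\eps>0$ there is $c>0$ such that $G(n,p)$ is with high probability $\lfloor cnp\rfloor$-rigid whenever $p\ge(1+\eps)\log n/n$. We give a short, elementary proof of this theorem, with a constant $c$ arbitrarily close to the best possible one. The same argument shows that for $p=\omega(\log n/n)$ the graph is with high probability rigid in dimension $(1-o(1))n(1-\sqrt{1-p})$, as they conjectured.

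The proof considers the number of dimensions in which a given pair of vertices is linked. This number is large on average, by a rank count, and it changes by at most one when an edge is added, by coning. A Chernoff-type inequality then shows that it is rarely small.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. Together with a map $\p:V\to\RR^d$, it forms a \emph{framework} $(G,\p)$. The framework is \emph{rigid} if no continuous motion of the points that keeps all edge lengths fixed can change the distance between two of them. The map $\p$ is \emph{generic} if its $d|V|$ coordinates satisfy no non-zero polynomial with rational coefficients, and $G$ is \emph{$d$-rigid} if its generic frameworks in $\RR^d$ are rigid.

We are interested in the dimensions in which the binomial random graph $G(n,p)$ is rigid \emph{with high probability} (\whp{}), that is, with probability tending to $1$ as $n\to\infty$. For fixed $d$, Lew, Nevo, Peled and Raz~\cite{LNPR} showed that $d$-rigidity has the same threshold as minimum degree $d$. When $d$ grows, the number of edges becomes a second obstacle. A $d$-rigid graph on $n>d$ vertices needs $dn-\binom{d+1}{2}$ edges, and in $G(n,p)$ this restricts $d$ to at most $(1+o(1))n(1-\sqrt{1-p})$. Krivelevich, Lew and Michaeli~\cite[Conjecture~1.11]{KLM1} conjectured that this value is attained asymptotically for all $p=\omega(\log n/n)$. Peled and Peleg~\cite{PP} confirmed the conjecture for $p=o(n^{-1/2})$. Jord\'an, Liu and Vill\'anyi~\cite{JLV} obtained the first linear bound for constant $p$, reaching dimension $(7/32-o(1))n$ at $p=1/2$.

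Krivelevich, Lew and Michaeli~\cite[Theorem~1.1]{KLM2} then established the correct order of magnitude throughout: if $p\ge(1+\eps)\log n/n$, then $G(n,p)$ is \whp{} $\lfloor cnp\rfloor$-rigid for some $c=c(\eps)>0$. The purpose of this paper is to give a simple proof of their theorem, in the following explicit form.

\begin{theorem}[Binomial random graphs]\label{thm:gnp}
Fix $\eps>0$ and $0<c<1/2$ such that $c\log(e/c)<\eps/(1+\eps)$. If $p\ge(1+\eps)\log n/n$, then $G(n,p)$ is \whp{} $\lfloor cnp\rfloor$-rigid.
\end{theorem}

For each $\eps$, all sufficiently small $c>0$ satisfy the hypothesis. For $p\ge2\log n/n$ one can take $c=1/6$, in place of the value $1/4000$ given in~\cite{KLM2}. One further calculation proves the conjecture.

\begin{theorem}[The sharp dimension]\label{thm:sharp}
Fix $0<\eps<1$. If $p\ge768\,\eps^{-5}\log n/n$, then $G(n,p)$ is \whp{} $d$-rigid for $d=\lfloor(1-\eps)n(1-\sqrt{1-p})\rfloor$.
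\end{theorem}

The proof in~\cite{KLM2} has four parts: a rigidity criterion for partitioned graphs, a procedure that removes vertices until the criterion applies, the minimum degree theorem of~\cite{JLV} for the reduced graph of the partition, and an isoperimetric estimate that recovers the removed vertices. The later results on pseudorandom graphs~\cite{KLM3} rest on the same partition machinery. We need none of these parts. The only result we use without proof is the standard description of generic rigidity by infinitesimal motions (Theorem~\ref{thm:AR}).

Both theorems come from an estimate for a single pair of vertices. Informally, a pair is \emph{$d$-linked} if the edges fix its distance, to first order, in a generic framework in $\RR^d$; the definition is in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:pair}
Let $n\ge3$ and $1\le d\le D<n$ be integers, and let $0<\lambda<1$ and $0<p\le1$ satisfy
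\begin{equation}\label{eq:count}
  Dn-\binom{D+1}{2}\le(1-\lambda)^2p\binom n2 .
\end{equation}
Then any fixed pair of vertices fails to be $d$-linked in $G(n,p)$ with probability at most $\exp(-\lambda^2(D-d+1))$.
\end{theorem}

To prove it, we count the dimensions between $d$ and $D$ in which the pair is linked. This count is an increasing $1$-Lipschitz function of the edge set, and at a somewhat lower edge density its mean is already at least $\lambda(D-d+1)$. These two properties make it exponentially unlikely to vanish at density $p$.

\begin{remark}
The ingredients have precedents. Lemma~\ref{lem:cone} is a consequence of Whiteley's coning theorem~\cite{Whi}, and the Lipschitz property it yields was observed by Jord\'an, Liu and Vill\'anyi~\cite[Lemma~2.6]{JLV}. The plan of finding many linked pairs by a rank count, and eventually attaching all vertices to one large linked set, is due to Lew, Nevo, Peled and Raz~\cite{LNPR}, and was developed in~\cite{PP}. Lemma~\ref{lem:conc} is a lower-tail counterpart of an inequality of Alon et al.~\cite{Alon}, who applied theirs to matroid unions. It is also close to the exponential steepness inequality of Grimmett and Piza~\cite{GP}. Finally, symmetry, a rank count and a sharp threshold are combined in a similar way in the work of Kudekar et al.~\cite{RM} on Reed--Muller codes. Our contribution is to use coning to obtain concentration in the dimension.
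\end{remark}

Section~\ref{sec:prelims} contains the coning lemma and the concentration inequality. Theorem~\ref{thm:pair} is proved in Section~\ref{sec:pair}, and Theorems~\ref{thm:gnp} and~\ref{thm:sharp} are deduced from it, independently of each other, in Section~\ref{sec:gnp}. Section~\ref{sec:concluding} discusses sharpness and scope.

\paragraph{Notation and terminology}
The graph $G(n,p)$ has vertex set $[n]=\{1,\dots,n\}$. We abbreviate the pair $\{u,v\}$ to $uv$. The graph $G-w$ is obtained by deleting the vertex $w$, and $G-uv$ by deleting the edge $uv$ if it is present. For a finite set $S$, the random subset $S_p$ contains each element independently with probability $p$. Logarithms are natural.

\section{Preliminaries}\label{sec:prelims}

\subsection{Infinitesimal motions and linked pairs}

Let $G=(V,E)$ and $\p:V\to\RR^d$. Each pair $uv$ of distinct vertices gives a linear equation
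\begin{equation}\label{eq:motion}
  (\p(u)-\p(v))\cdot(\bq(u)-\bq(v))=0
\end{equation}
in the unknown $\bq:V\to\RR^d$. A solution of the equations of all the edges of $G$ is an \emph{infinitesimal motion}, or just a \emph{motion}, of $(G,\p)$. The maps $\bq(v)=A\p(v)+b$, with $A$ skew-symmetric and $b\in\RR^d$, are always motions, and are called \emph{trivial}.

\begin{theorem}[Asimow and Roth~\cite{AR1,AR2}]\label{thm:AR}
Let $G$ have $n\ge d+1$ vertices, and let $\p:V\to\RR^d$ be generic. The trivial motions form a space of dimension $\binom{d+1}{2}$, and $G$ is $d$-rigid if and only if $(G,\p)$ has no other motions.
\end{theorem}

In particular, in this setting the equations~\eqref{eq:motion} have rank at most $dn-\binom{d+1}{2}$, and the complete graph has only trivial motions.

A pair $uv$ is \emph{$d$-linked} in $G$ if, for generic $\p:V\to\RR^d$, every motion of $(G,\p)$ satisfies the equation of $uv$. Equivalently, this equation is a linear combination of the equations of the edges. The choice of generic $\p$ is immaterial, since the relevant minors are integer polynomials in its coordinates. Edges are $d$-linked, and a pair that is $d$-linked in a subgraph of $G$ is $d$-linked in $G$.

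\subsection{Deleting a vertex}

Deleting a vertex costs at most one dimension. We include the classical proof by central projection.

\begin{lemma}[Coning]\label{lem:cone}
Let $d\ge1$, and let $u,v,w$ be distinct vertices of $G$. If $uv$ is $(d+1)$-linked in $G$, then it is $d$-linked in $G-w$, and hence also in $G$.
\end{lemma}

\begin{proof}
Translate a generic map $V\to\RR^{d+1}$ to a map $\hat\p$ with $\hat\p(w)=0$. This does not change the equations~\eqref{eq:motion}, and $\hat\p$ is generic on $V\sm\{w\}$. For $x\ne w$ we may therefore write $\hat\p(x)=t_x(\p(x),1)$, where $t_x\ne0$ and $\p:V\sm\{w\}\to\RR^d$ is generic.

Let $\bq$ be a motion of $(G-w,\p)$. Put $\hat\bq(w)=0$, and $\hat\bq(x)=t_x(\bq(x),-\p(x)\cdot\bq(x))$ for $x\ne w$. For all $x,y\ne w$ we have $\hat\p(x)\cdot\hat\bq(y)=t_xt_y(\p(x)-\p(y))\cdot\bq(y)$. Thus $\hat\p(x)\cdot\hat\bq(x)=0$, which is the equation of the pair $xw$, and
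\[
  (\hat\p(x)-\hat\p(y))\cdot(\hat\bq(x)-\hat\bq(y))
  =t_xt_y\,(\p(x)-\p(y))\cdot(\bq(x)-\bq(y)).
\]
It follows that $\hat\bq$ is a motion of $(G,\hat\p)$. By assumption, the left-hand side then vanishes for $xy=uv$, so $\bq$ satisfies the equation of $uv$.
\end{proof}

\subsection{A concentration inequality}

The exponential moment estimate behind the Chernoff bound extends from sums to all increasing Lipschitz functions, provided that the mean is taken at a lower density.

\begin{lemma}\label{lem:conc}
Let $S$ be a finite set, and let $f:2^S\to\RR$ satisfy $0\le f(A\cup\{s\})-f(A)\le1$ for all $A\subseteq S$ and $s\in S$. Let $0<\lambda<1$, $0\le p\le1$ and $p'=(1-\lambda)p$. Then
\[
  \E\, e^{-\lambda f(S_p)}\le e^{-\lambda\,\E f(S_{p'})}.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$; for empty $S$ there is equality. Pick $s\in S$ and let $T=S\sm\{s\}$. Write $\E f(T_{p'})=a$ and $\E f(T_{p'}\cup\{s\})=a+x$, so that $0\le x\le1$ and $\E f(S_{p'})=a+p'x$. Conditioning on whether $s\in S_p$, and applying the induction hypothesis in each case, we get
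\[
  \E\, e^{-\lambda f(S_p)}\le(1-p)e^{-\lambda a}+pe^{-\lambda(a+x)}
  =e^{-\lambda a}\bigl(1-p(1-e^{-\lambda x})\bigr).
\]
Since $1-e^{-\lambda x}\ge\lambda x-(\lambda x)^2\ge(1-\lambda)\lambda x$, this is at most $e^{-\lambda a}(1-\lambda p'x)\le e^{-\lambda(a+p'x)}$.
\end{proof}

\section{The probability that a pair is linked}\label{sec:pair}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Fix the pair $uv$, and let $S$ consist of all other pairs of vertices. We regard subsets of $S$ as graphs on $[n]$, and define
\[
  f(H)=\bigl|\{k\in\{d,\dots,D\}:\ uv\text{ is $k$-linked in }H\}\bigr|
  \qquad(H\subseteq S).
\]

First we check the hypothesis of Lemma~\ref{lem:conc}. Clearly $f$ is increasing. Every $s\in S$ has an endpoint $w\notin\{u,v\}$. If $k>d$ is counted by $f(H\cup\{s\})$, then by Lemma~\ref{lem:cone} the pair $uv$ is $(k-1)$-linked in $H-w$, and so $k-1$ is counted by $f(H)$. Hence $f(H\cup\{s\})\le f(H)+1$.

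Next we bound the mean of $f$ at density $p'=(1-\lambda)p$. Let $G'\sim G(n,p')$ and $d\le k\le D$. Call an edge $xy$ of $G'$ \emph{essential} if $xy$ is not $k$-linked in $G'-xy$. The equations of the essential edges in dimension $k$ are linearly independent, as none of them is a combination of the others. So there are at most $kn-\binom{k+1}{2}\le Dn-\binom{D+1}{2}$ essential edges. We now take expectations. The presence of $xy$ is independent of $G'-xy$, so by symmetry and~\eqref{eq:count},
\[
  \binom n2p'\cdot\pr(uv\text{ is not $k$-linked in }G'-uv)
  \le Dn-\binom{D+1}{2}\le(1-\lambda)\binom n2p'.
\]
Thus $uv$ is $k$-linked in $G'-uv$ with probability at least $\lambda$. Summing over $k$ gives $\E f(S_{p'})\ge\lambda(D-d+1)$.

Finally, let $G\sim G(n,p)$. If $uv$ is not $d$-linked in $G$, then by Lemma~\ref{lem:cone} it is not $k$-linked in $G$ for any $k\ge d$, and so $f(G-uv)=0$. By Lemma~\ref{lem:conc}, the probability of the latter event is
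\[
  \pr(f(S_p)=0)\le\E\, e^{-\lambda f(S_p)}\le e^{-\lambda^2(D-d+1)}.\qedhere
\]
\end{proof}

\section{Rigidity of $G(n,p)$}\label{sec:gnp}

If all pairs are $d$-linked in a graph on $n>d$ vertices, then its motions are motions of the complete graph, so it is $d$-rigid. When $np$ is at least a large multiple of $\log n$, Theorem~\ref{thm:pair} and a union bound over the pairs therefore suffice. To get down to $np=(1+\eps)\log n$, we spend one more dimension, which lets us expose the edges at any given vertex last.

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
By the assumptions on $c$, we can fix $0<\lambda<1$ so small that
\[
  c<\tfrac12(1-\lambda)^2
  \qquad\text{and}\qquad
  (1+\eps)\bigl(1-\lambda-c\log(e/c)\bigr)>1.
\]
Let $n$ be large, let $G\sim G(n,p)$, and put $d=\lfloor cnp\rfloor$ and $D=\lfloor\frac12(1-\lambda)^2(n-1)p\rfloor$. Then~\eqref{eq:count} holds and $D-d=\Omega(np)$. By Theorem~\ref{thm:pair}, a given pair fails to be $(d+1)$-linked in $G$ with probability at most $e^{-\Omega(np)}=o(1/d^2)$.

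Let $K=[d+1]$. Call a vertex $x\in[n]$ \emph{good} if it is $(d+1)$-linked in $G$ to every vertex of $K\sm\{x\}$. Each vertex is good with probability $1-o(1/d)$. By the union bound and Markov's inequality, \whp{}
\begin{equation}\label{eq:good}
  \text{all of $K$ is good, and there are at least $(1-\lambda)n+1$ good vertices.}
\end{equation}

For $v\notin K$, let $W_v$ be the set of vertices $x\ne v$ that are $d$-linked in $G-v$ to every vertex of $K\sm\{x\}$. By Lemma~\ref{lem:cone}, $W_v$ contains every good vertex other than $v$. So~\eqref{eq:good} implies that $|W_v|\ge(1-\lambda)n$ for all $v\notin K$ simultaneously.

The set $W_v$ depends only on $G-v$. Condition on any outcome of $G-v$ with $|W_v|\ge(1-\lambda)n$. The number $X_v$ of neighbours of $v$ in $W_v$ is then binomial with parameters $|W_v|$ and $p$, and Markov's inequality gives
\[
  \pr(X_v<d)\le c^{-d}\,\E\, c^{X_v}
  \le c^{-cnp}e^{-(1-c)(1-\lambda)np}
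  \le e^{-(1-\lambda-c\log(e/c))np}=o(1/n).
\]
Hence \whp{} no $v\notin K$ has both $|W_v|\ge(1-\lambda)n$ and $X_v<d$. We may thus assume that~\eqref{eq:good} holds and that $X_v\ge d$ for all $v\notin K$.

Let $\p:[n]\to\RR^d$ be generic, and let $\bq$ be a motion of $(G,\p)$. All pairs in $K$ are $d$-linked, by~\eqref{eq:good} and Lemma~\ref{lem:cone}, so $\bq$ restricts to a motion of the complete graph on $K$. After subtracting a trivial motion, we may assume that $\bq$ vanishes on $K$. Now, if a vertex $x$ is $d$-linked in $G$ to $d$ vertices $y$ with $\bq(y)=0$, then by~\eqref{eq:motion} the vector $\bq(x)$ is orthogonal to the $d$ linearly independent vectors $\p(x)-\p(y)$, and so $\bq(x)=0$. For each $v\notin K$, this shows first that $\bq$ vanishes on $W_v$, and then that $\bq(v)=0$. Thus $\bq=0$, and $G$ is $d$-rigid by Theorem~\ref{thm:AR}.
\end{proof}

For the sharp dimension, we only need to choose $D$ more carefully.

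\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $x=1-\sqrt{1-p}$, so that $p=x(2-x)$ and $p/2\le x\le1$. Let $\beta=\eps/2$, $\lambda=\beta^2/2$ and $D=\lfloor(1-\beta)x(n-1)\rfloor$. Using $x\le2-x$, we have
\begin{align*}
  \frac{Dn-\binom{D+1}{2}}{\binom n2}
  &=1-\Bigl(1-\frac Dn\Bigr)\Bigl(1-\frac D{n-1}\Bigr)
  \le1-\bigl(1-(1-\beta)x\bigr)^2\\
  &=(1-\beta)x(2-x+\beta x)\le(1-\beta^2)p\le(1-\lambda)^2p,
\end{align*}
which is~\eqref{eq:count}. Moreover, $D-d+1\ge\beta xn-1\ge\beta np/2-1$, and $1\le d\le D<n$ for large $n$. By Theorem~\ref{thm:pair}, a given pair fails to be $d$-linked with probability at most $\exp(1-\eps^5np/256)\le e/n^3$. Hence \whp{} all pairs are $d$-linked, and the graph is $d$-rigid.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Sharpness of the constant}

Neither restriction on $c$ in Theorem~\ref{thm:gnp} can be relaxed, except possibly to allow equality. Take $p=(1+\eps)\log n/n$. If $c>1/2$, then \whp{} there are too few edges for $\lfloor cnp\rfloor$-rigidity. If $c\le1/2$ and $c\log(e/c)>\eps/(1+\eps)$, then \whp{} some vertex has degree less than $\lfloor cnp\rfloor$; see~\cite[Section~2.3]{PP}. For $p$ of this order, Theorem~\ref{thm:gnp} agrees with the asymptotic answer found by Peled and Peleg.

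\subsection{Other models}

The proof of Theorem~\ref{thm:pair} uses both the independence of the edges and the symmetry between pairs of vertices. It therefore does not recover the deterministic criteria of~\cite{KLM2,KLM3}, or their consequences for random regular graphs. It would be interesting to know whether a similar argument shows that a random $r$-regular graph is \whp{} rigid in dimension $(1/2-o(1))r$ when $r\to\infty$ and $r=o(n)$.

\end{document}
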